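\documentclass[a4paper, oneside, 11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Qu}{Quot}
\DeclareMathOperator{\res}{res}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Lau's structure theorem for the Iwasawa algebra\\ of a pro-$l$ Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $l$ be an odd prime and $G$ the semidirect product of a finite $l$-group with $\Z_l$. We give a short proof of Lau's theorem, which describes every simple component of $\QQ G=\Qu(\Z_l[[G]])$ as a matrix ring over an explicit cyclic skew field. After a twist, the character belonging to the component is realized over the field of values of its restriction to the finite normal subgroup, and the isomorphism can be read off from this representation. The centre, the dimension, the Schur index and a splitting field all follow from it.
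\end{abstract}

\section{Introduction}

Throughout, $l$ is an odd prime and $G=H\rtimes\Gamma$, where $H$ is a finite $l$-group and $\Gamma\cong\Z_l$. The examples of arithmetic interest are the pro-$l$ Galois groups of totally real extensions $K/k$, with $k$ a number field and $K$ finite over the cyclotomic $\Z_l$-extension $k_\infty$; there $H=G(K/k_\infty)$. We write $\Lambda G=\Z_l[[G]]$, and $\QQ G$ for the ring obtained by inverting the central non-zero divisors of $\Lambda G$.

The main conjecture of equivariant Iwasawa theory asks for an element of $K_1(\QQ G)$ that links the $l$-adic $L$-function of $K/k$ to an Iwasawa module. Ritter and Weiss \cite{RW11} and Kakde \cite{Ka} proved its existence when the $\mu$-invariant is zero. Uniqueness would follow from $SK_1(\QQ G)=1$, which is a question about the skew fields occurring in $\QQ G$; see \cite{RW26} for recent work on it.

These skew fields were determined by Lau \cite[Theorem 1]{Lau}. Her proof finds the centre of a simple component by solving commutation relations, obtains the dimension by extending scalars, and identifies a corner of the component with a cyclic algebra. The Schur index then comes from a norm criterion, Weierstra\ss{} preparation and a calculation of traces. For an arbitrary finite group $H$, Nickel \cite[\S1]{Ni} described the centres and Forr\'as \cite{Fo1,Fo2} the skew fields. This yields a second proof of Lau's theorem, in which elements of the corner are inverted by solving systems of linear equations and the corner is compared with a skew power series ring. Ritter and Weiss \cite[\S1]{RW26} take the shape of the components from \cite{Lau} and redo the norm calculation with Tate cohomology and differents.

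In Section 2, we prove Lau's theorem by writing down the isomorphism directly. Twisting a character $\chi$ by a character of $G/H$ does not change its simple component, and we choose a twist whose values lie in the field generated by $\chi(H)$. The corresponding representation singles out one element $u$ of $\QQ G$. The defining relations of the cyclic algebra hold for $u$ because they hold in the representation. Reduction modulo a prime element then shows that the cyclic algebra has no zero divisors. No separate computation of the centre or the dimension is needed, and no norm is calculated. We use only Clifford theory, Roquette's theorem on finite $l$-groups and the basic properties of cyclic algebras, all of which also enter the proof in \cite{Lau}. Even the semisimplicity of $\QQ G$ is not assumed.

Several ingredients have predecessors. The notation, the use of Roquette's theorem and the comparison of conjugation with a Galois action on matrices are Lau's. Over $\Q_l^c$, Ritter and Weiss \cite[Proposition 5]{RW04} normalize a central element by requiring it to act trivially on a representation, and Nickel \cite[\S1]{Ni} rescales that element to make it Galois invariant. Forr\'as uses an element of the same shape as $u$, for which the second relation of Proposition \ref{prop:u} holds up to a central factor (see \cite[\S2.3]{Fo2}). The step that we have not seen before is the semilinear normalization of $u$ on a rational representation, which removes this factor. For the absence of zero divisors we claim no novelty. Forr\'as deduces it from Venjakob's result \cite[Corollary 2.10]{Ve} on skew power series rings, the residue ring that we use appears in \cite[(2A1)]{RW26}, and Lau reduces modulo the same prime in \cite[Proposition 3]{Lau}.

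In Section 3, the same reduction recovers Lau's description of the skew fields after completion at the prime above $l$. Her results on cohomological dimension are a separate matter and are not treated here.

\section{The simple components of $\QQ G$}

Fix a topological generator $\gamma$ of $\Gamma$. For large $m$, the subgroup $\Gamma_0=\Gamma^{l^m}$ is central in $G$, and $\Lambda G$ is free over $\Lambda\Gamma_0$ on the $h\gamma^i$ with $h\in H$ and $0\le i<l^m$. Non-zero divisors in a finite dimensional algebra over a field are units, so
\begin{equation}\label{eq:QG}
\QQ G=\bigoplus_{i=0}^{l^m-1}(\QQ\Gamma_0)[H]\,\gamma^i .
\end{equation}
For a finite extension $F/\Q_l$ with ring of integers $\oo_F$ and an open subgroup $U$ of $\Gamma$, put $\QQ^FU=F\otimes_{\Q_l}\QQ U$. This is the field of fractions of $\oo_F[[U]]\cong\oo_F[[T]]$.

Characters take values in an algebraic closure $\Q_l^c$ and have open kernel. A linear character of $G$ is of type $W$ if it is trivial on $H$. For a character $\eta$ of $H$, an element $g\in G$ and a field automorphism $\tau$, we set $\eta^g(h)=\eta(ghg^{-1})$ and $\eta^\tau=\tau\circ\eta$. These two actions commute. We use three classical facts.

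\begin{enumerate}[(a)]
\item \emph{Clifford theory for a cyclic quotient} \cite[(6.11), (6.17), (11.22)]{Is}. Let $\chi$ be an irreducible character of $G$, let $\eta$ be an irreducible constituent of $\res_G^H\chi$, and let $w$ be the number of $G$-conjugates of $\eta$. Then $\res_G^H\chi=\sum_{j=0}^{w-1}\eta^{\gamma^j}$, and the irreducible characters of $G$ above $\eta$ are the $\chi\rho$ with $\rho$ of type $W$.
\item \emph{Roquette's theorem} \cite{Ro}, \cite[(10.14)]{Is}. An irreducible character $\psi$ of a finite $l$-group $P$, $l$ odd, is afforded by a representation over $\Q_l(\psi)$. Equivalently, its simple component in $\Q_l[P]$ is $\Q_l(\psi)_{\psi(1)\times\psi(1)}$.
\item \emph{Cyclic algebras} \cite[\S\S29--30]{Re}. Let $F'/F$ be a cyclic field extension of degree $s$ with group $\langle\sigma\rangle$, and let $c\in F^\times$. The algebra $(F'/F,\sigma,c)=\bigoplus_{i=0}^{s-1}F't^i$, with $tx=\sigma(x)t$ for $x\in F'$ and $t^s=c$, is central simple of dimension $s^2$ over $F$ and is split by $F'$.
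\end{enumerate}

From now on, $\chi$, $\eta$ and $w=w_\chi$ are as in (a). Put $E=\Q_l(\eta)$ and $d=\eta(1)$, so that $\chi(1)=wd$. Let $\eps$ be the primitive central idempotent of $\Q_l[H]$ belonging to $\eta$, and let $v=v_\chi$ be the number of its $G$-conjugates. Then $v$ divides $w$, and it is the least positive integer such that
$$\eta^{\gamma^v}=\eta^\sigma\quad\text{for some }\sigma=\sigma_{v_\chi}\in G(E/\Q_l).$$
Since $\eta^{\gamma^{vi}}=\eta^{\sigma^i}$, the order of $\sigma$ is $s=w/v$, and $G_0=\langle\sigma\rangle$ consists of all automorphisms of $E$ that move $\eta$ to a $G$-conjugate. Let $L=E^{G_0}$. By (a), $\sigma$ fixes $\res_G^H\chi$, so $\chi(H)\subseteq L$.

The conjugates of $\eps$ are mutually orthogonal, and their sum
$$e=\sum_{j=0}^{v-1}\gamma^j\eps\gamma^{-j}$$
is a central idempotent of $\QQ G$. We put $A=\QQ Ge$. The idempotent $e$ acts as the identity in a representation affording $\chi$ or any of its $W$-twists. So $A$, once shown to be simple, is the simple component corresponding to $\chi$.

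We begin by choosing a good twist.

\begin{lemma}\label{lem:twist}
There is a character $\rho$ of type $W$ such that $\chi\rho$ is afforded by a representation over $L$.
\end{lemma}

\textbf{Proof:}
All characters of $G$ have values in $\Q_l(\mu_{l^\infty})$. The group $G(\Q_l(\mu_{l^\infty})/L)$ is open in $\Z_l^\times$, hence procyclic because $l$ is odd. Let $\tau:\zeta\mapsto\zeta^a$ be a topological generator; note that $a\ne1$. The characters $\chi$ and $\chi^\tau$ agree on $H$, so (a) gives $\chi=\chi^\tau\lambda$ with $\lambda$ of type $W$. The characters of type $W$ form a group isomorphic to $\Q_l/\Z_l$, so $\lambda=\rho^{a-1}$ for some $\rho$ of type $W$. Then
$$(\chi\rho)^\tau=\chi^\tau\rho^a=\chi^\tau\lambda\rho=\chi\rho .$$
Thus $\chi\rho$ has values in $L$, and we apply (b) to $G/\ker(\chi\rho)$.\hfill$\Box$

By (b), we may identify $B=\Q_l[H]\eps$ with $E_{d\times d}$ in such a way that a central element $z$ becomes the scalar $\eta(z)/d$. The element $\gamma^v$ commutes with $\eps$ and so normalizes $B$. From $\eta^{\gamma^v}=\eta^\sigma$ we get
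\begin{equation}\label{eq:semi}
\gamma^vz\gamma^{-v}=\sigma(z)\quad\text{for }z\in Z(B)=E .
\end{equation}
We let $\sigma$ act entrywise on matrices and column vectors over $E$.

\begin{proposition}\label{prop:u}
There is an element $u\in B^\times\gamma^v$ such that
$$ub=\sigma(b)u\ \text{ for all }b\in B,\qquad u^{l^m/v}=\eps\gamma^{l^m}\ \text{ for all large }m.$$
\end{proposition}

\textbf{Proof:}
We compute in the ordinary group algebra $\Q_l[G]\subseteq\QQ G$, which acts on the representation space $M$ of Lemma \ref{lem:twist}. Put $V=\eps M$. Since $M=eM=\bigoplus_{j=0}^{v-1}\gamma^jV$, we have
$$\dim_{\Q_l}V=[L:\Q_l]\,\chi(1)/v=[L:\Q_l]\,sd=\dim_{\Q_l}E^d .$$
Every $B$-module is a direct sum of copies of $E^d$, so we may identify the $B$-module $V$ with $E^d$.

By (\ref{eq:semi}), $\gamma^v$ acts on $V$ as a $\sigma$-semilinear bijection. The entrywise map $\sigma$ is another such bijection. Hence $\sigma\circ\gamma^{-v}$ is an $E$-linear automorphism of $V$, given by some $y\in B^\times$. Put $u=y\gamma^v$, so that
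$$u\text{ acts on }V=E^d\text{ as }\sigma .$$
As $B$ acts faithfully on $V$, two elements of the same set $B\gamma^{vi}$ are equal as soon as they have the same action on $V$. The elements $ub$ and $\sigma(b)u$ lie in $B\gamma^v$, and both act as $x\mapsto\sigma(bx)$. This proves the first relation. For the second, let $m$ be so large that $w\mid l^m$ and $\gamma^{l^m}$ acts trivially on $M$. Then $u^{l^m/v}$ and $\eps\gamma^{l^m}$ lie in $B\gamma^{l^m}$, and both act as the identity, because the order of $\sigma$ divides $l^m/v$.\hfill$\Box$

Let $\sigma$ act on $\QQ^E\Gamma^w=E\otimes_{\Q_l}\QQ\Gamma^w$ through $E$. Its fixed field is $\QQ^L\Gamma^w$, and we form the cyclic algebra
$$D=(\QQ^E\Gamma^w/\QQ^L\Gamma^w,\sigma,\gamma^w)=\bigoplus_{i=0}^{s-1}(\QQ^E\Gamma^w)\,t^i,\qquad tx=\sigma(x)t,\quad t^s=\gamma^w .$$
In \cite{Lau}, the generator $t$ is written $\gamma^v$.

\begin{lemma}\label{lem:skew}
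$D$ is a skew field.
\end{lemma}

\textbf{Proof:}
Consider the subring $\Delta=\bigoplus_{i=0}^{s-1}\oo_E[[\Gamma^w]]\,t^i$ and a prime element $\pi$ of $\oo_E$. Since $\sigma(\pi)/\pi$ is a unit of $\oo_E$, we have $\pi\Delta=\Delta\pi$; also $\bigcap_k\pi^k\Delta=0$. The residue field of $E\subseteq\Q_l(\mu_{l^\infty})$ is $\F_l$, on which $\sigma$ acts trivially. Therefore $t\mapsto\gamma^v$ gives
\begin{equation}\label{eq:residue}
\Delta/\pi\Delta=\F_l[[\Gamma^w]][t]/(t^s-\gamma^w)\cong\F_l[[\Gamma^v]]\cong\F_l[[T]],
\end{equation}
which is an integral domain.

Suppose that $xy=0$ with non-zero $x,y\in D$. Clearing central denominators, we may assume $x,y\in\Delta$. Dividing $x$ on the left and $y$ on the right by powers of $\pi\in D^\times$, we may also assume $x,y\notin\pi\Delta$. This contradicts (\ref{eq:residue}). So $D$ is a finite dimensional algebra without zero divisors, hence a skew field.\hfill$\Box$

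We can now prove Lau's Theorem 1, together with the description of the centre in her Proposition 1.

\begin{theorem}[Lau]\label{thm:main}
The algebra $A$ is simple with centre $Z(A)\cong\QQ^L\Gamma^{w_\chi}$, and the following hold.
\begin{enumerate}[(i)]
\item $\dim_{Z(A)}A=\chi(1)^2$.
\item $\QQ^{\Q_l(\eta)}\Gamma^{w_\chi}$ is a splitting field of $A$.
\item The Schur index of $A$ is $s=w_\chi/v_\chi$.
\item $A\cong D_{n\times n}$, where $n=v_\chi\eta(1)=\chi(1)/s$ and $D$ is the cyclic skew field
$$D=(\QQ^{\Q_l(\eta)}\Gamma^{w_\chi}/\QQ^L\Gamma^{w_\chi},\sigma_{v_\chi},\gamma^{w_\chi}).$$
\end{enumerate}
The isomorphisms are $\QQ\Gamma_0$-linear for every sufficiently small $\Gamma_0=\Gamma^{l^m}$.
\end{theorem}

\textbf{Proof:}
Take $m$ so large that $\Gamma_0$ is central and Proposition \ref{prop:u} applies, and put $q=l^m/v$.

We have $\eps\gamma^i\eps=0$ unless $v\mid i$. Hence the $\gamma^i\eps\gamma^{-j}$ with $0\le i,j<v$ are matrix units whose diagonal members add up to $e$, and
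$$A\cong(\eps A\eps)_{v\times v}.$$
For the same reason, (\ref{eq:QG}) and $u^i\in B^\times\gamma^{vi}$ give
$$\eps A\eps=\bigoplus_{i=0}^{q-1}(B\otimes_{\Q_l}\QQ\Gamma_0)\,\gamma^{vi}=\bigoplus_{i=0}^{q-1}(\QQ^E\Gamma_0)_{d\times d}\;u^i .$$
On the other hand, $\QQ^E\Gamma^w$ has the $\QQ^E\Gamma_0$-basis $\gamma^{wj}=t^{sj}$, $0\le j<l^m/w$, so
$$D_{d\times d}=\bigoplus_{i=0}^{q-1}(\QQ^E\Gamma_0)_{d\times d}\;t^i .$$
Multiplication in the last ring is determined by the rules $tb=\sigma(b)t$ for $b\in(\QQ^E\Gamma_0)_{d\times d}$ and $t^q=\gamma^{l^m}$. By Proposition \ref{prop:u}, and because $\QQ\Gamma_0$ is central, $u$ obeys the same rules in $\eps A\eps$. Thus $\sum b_iu^i\mapsto\sum b_it^i$ is an isomorphism of $\QQ\Gamma_0$-algebras $\eps A\eps\cong D_{d\times d}$, and
$$A\cong D_{n\times n},\qquad n=vd=\chi(1)/s .$$
With Lemma \ref{lem:skew}, this proves (iv) and shows that $A$ is simple. By (c), the skew field $D$ has centre $\QQ^L\Gamma^w$, has dimension $s^2$ over it and is split by $\QQ^E\Gamma^w$. This gives the centre of $A$, (ii) and (iii), as well as $\dim_{Z(A)}A=n^2s^2=\chi(1)^2$.\hfill$\Box$

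\begin{corollary}
$\QQ G$ is semisimple, every simple component is one of the algebras in Theorem \ref{thm:main}, and $\Q_l^c\otimes_{\Q_l}\QQ G$ is a product of matrix rings over fields.
\end{corollary}

\textbf{Proof:}
Every irreducible character of $H$ lies below some $\chi$, so the distinct idempotents $e$ are orthogonal with sum $1$. Next, $\Q_l^c\otimes_{\Q_l}A$ is the product of the $\Q_l^c\otimes_LA$ over the $\Q_l$-embeddings $L\to\Q_l^c$. Each embedding extends to $E$, and $E\otimes_LA$ is a matrix ring over $\QQ^E\Gamma^w$ by (ii).\hfill$\Box$

As an illustration, let $H=\langle h\rangle$ have order $l^2$, let $\gamma h\gamma^{-1}=h^{1+l}$, and let $\eta$ be faithful. Then $d=v=1$ and $w=l$. We can take $u=\eps\gamma$, and $A\cong D$ is a skew field of index $l$. For $l=3$, this is the example in \cite{Lau}.

\begin{remark}
{\upshape The linearity in Theorem \ref{thm:main} cannot be required for \emph{every} central $\Gamma_0$. Let $l=3$ and $H=\langle a,b\mid a^9=b^3=1,\ bab^{-1}=a^4\rangle$, and let $\gamma h\gamma^{-1}=aha^{-1}$ for $h\in H$. Then $\Gamma^3$ and $z=a^{-1}\gamma$ are central in $G$. For a faithful $\eta$ we have $v=w=1$ and $E=L=\Q_3(\zeta_3)$, so $Z(A)\cong\QQ^E\Gamma$. If some such isomorphism were $\QQ\Gamma^3$-linear, then $\gamma^3e$ would be a cube in $Z(A)$. So would be $\gamma^3z^{-3}e=a^3e$, a primitive third root of unity. But $\QQ^E\Gamma\subseteq E((T))$ contains no primitive ninth root of unity.}
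\end{remark}

\section{Completion at the prime above $l$}

Let $\ell$ be a prime element of $\oo_L$ and put $R=\oo_L[[\Gamma^w]]$. Let $R_\wedge$ be the completion of the discrete valuation ring $R_{(\ell)}$, and set $D_\wedge=\Qu(R_\wedge)\otimes_{Z(D)}D$. The isomorphism (\ref{eq:residue}) also yields \cite[Proposition 3]{Lau}; compare \cite[\S2]{RW26}.

\begin{proposition}
$D_\wedge$ is a skew field of Schur index $s$. Its residue skew field is the commutative field $\Qu(\F_l[[\Gamma^v]])$.
\end{proposition}

\textbf{Proof:}
The ring $\Delta_\wedge=R_\wedge\otimes_R\Delta$ is free of finite rank over $R_\wedge$, and $D_\wedge=\Delta_\wedge[1/\ell]$. As $E/L$ is totally ramified, $(\pi\Delta_\wedge)^s=\ell\Delta_\wedge$. Hence $\pi\Delta_\wedge$ lies in the Jacobson radical, and its powers intersect in $0$. By (\ref{eq:residue}),
$$\Delta_\wedge/\pi\Delta_\wedge\cong\Qu(\F_l[[\Gamma^w]])\otimes_{\F_l[[\Gamma^w]]}\F_l[[\Gamma^v]]=\Qu(\F_l[[\Gamma^v]]),$$
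which is a field. So every non-zero element of $D_\wedge$ has the form $\pi^kx$ with a unique $k\in\Z$ and $x\in\Delta_\wedge^\times$. Thus $D_\wedge$ is a skew field, of dimension $s^2$ over its centre. The map $\pi^kx\mapsto k/s$ is the valuation extending that of the centre, and it has valuation ring $\Delta_\wedge$ and maximal ideal $\pi\Delta_\wedge$.\hfill$\Box$

\end{document}
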